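\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\G}{\mathsf{G}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
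\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\head}[1]{\medskip\begin{center}\emph{#1}\end{center}\medskip}

\begin{document}

\title{Polar Manifolds and Positive Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Symmetry is one of the few general sources of metrics with a lower curvature bound. Lawson and Yau \cite{LY} showed that a closed manifold with an effective action of a compact connected non-abelian Lie group has an invariant metric of positive scalar curvature. For positive Ricci curvature the fundamental group must be finite, by Myers' theorem. There is no further obstruction for homogeneous spaces \cite{Be} or, by a theorem of Grove and Ziller \cite{GZ1}, in cohomogeneity one.

Much less is known in higher cohomogeneity. There are constructions for principal bundles \cite{GPT}, for torus actions of cohomogeneity two \cite{BM,CG}, and for some actions with isolated singular orbits \cite{Wr}. The main general result is due to Searle and Wilhelm \cite{SW}. They lift positive Ricci curvature from the orbit space when the principal orbits have finite fundamental group.

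\smallskip

The natural counterparts of cohomogeneity one manifolds are the \emph{polar manifolds}, those with a \emph{section} $\Sigma$ meeting all orbits orthogonally. Grove and Ziller \cite{GZ2} showed that a \emph{Coxeter polar} manifold, in particular any simply connected one, is determined by a chamber $C\subset\Sigma$, isometric to $M/\G$, and the isotropy groups along it. Their cut and paste constructions show that the class is very large. Sectional curvature reduces it drastically, see \cite{FGT,FG}. Typically the reflection group of the universal cover of $\Sigma$ is infinite. Then $\Sigma$ has no invariant metric with $\Ric>0$, and \cite{SW} does not apply.

Our aim is to show that, for the Ricci curvature of $M$, the reflection group and the pattern of faces play no role. We denote by $\bar C$ the manifold with boundary obtained from $C$ by rounding its corners. Our main result is the following.

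\begin{main}\label{A}
Let $\G$ be a compact connected non-abelian Lie group with an effective Coxeter polar action of cohomogeneity $n$ on a closed manifold $M$. Assume that $\bar C$ is one of the following:
\begin{enumerate}
\item[(a)] a disc;
\item[(b)] simply connected, with $n\le 3$;
\item[(c)] a connected domain in $\Sph^n$, $n\ge6$, bounded by simply connected hypersurfaces;
\item[(d)] simply connected and built from handles of index at most $(n-2)/3$.
\end{enumerate}
Then $M$ has an invariant metric of positive Ricci curvature if and only if $\pi_1(M)$ is finite. The metric can be chosen polar, with the given sections.
\end{main}

Nothing is assumed about the isotropy groups, the number of faces, or the way they meet. For $n=1$ this is contained in \cite{GZ1}. By (d), the orbit space can have the homotopy type of any finite simply connected complex, and any stable tangent bundle. Case (b) gives:

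\begin{cor*}
A closed simply connected manifold with an effective polar action of cohomogeneity at most three by a compact connected non-abelian group has an invariant metric of positive Ricci curvature.
\end{cor*}

Behind Theorem \ref{A} is a criterion that applies to every chamber. For a metric $g$, a function $f$ and $q>0$, the Bakry--\'Emery tensor is
\[ \Ric_q(g,f)=\Ric_g+\nabla^2f-\tfrac1q\,df^2 .\]
We call a compact manifold \emph{$q$-positive} if it carries a pair $(g,f)$ with $\Ric_q>0$ for which the boundary, if any, is strictly convex. The weight $f$ is subject to no boundary condition.

\begin{main}\label{B}
Let $M$ be a closed Coxeter polar $\G$ manifold whose principal orbits have finite fundamental group and dimension $q\ge2$. Then $M$ has an invariant polar metric with the given sections and $\Ric>0$ if and only if $\bar C$ is $q$-positive.
\end{main}

So for semisimple groups the answer depends only on $\dim M$ and the diffeomorphism type of $\bar C$. The group, the isotropy data and the corners can all be forgotten. The chambers in Theorem \ref{A} come from a surgery principle, in which handles are removed rather than attached.

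\begin{main}\label{C}
Let $q>1$, and let $W'$ be obtained from a compact manifold $W$ by attaching handles of index at least three. If $W'$ is $q$-positive, then so is $W$.
\end{main}

Several of our tools come from earlier work. Collapsing the orbits by Cheeger's deformation \cite{Ch}, together with a conformal change near the singular set, is the strategy of \cite{SW}. The relation between $\Ric_q$ and collapsing is due to Lott \cite{Lo}. The conformal change of weighted metrics in Lemma \ref{conf} is the time change of Sturm \cite{St}, used with a positive supersolution by Carron, Mondello and Tewodrose \cite{CMT}. Theorem \ref{C} is in the spirit of the surgery of Sha and Yang \cite{SY}, and of the constructions of Hupp, Naber and Wang \cite{HNW} near a point. For surgery with $q=\infty$ see Reiser and Tripaldi \cite{RT}, and also \cite{Li}. The main new points are that Hardy's inequality allows one to prescribe the angles of a chamber at will, and that the collapse of the singular orbits absorbs the failure of the weight to be smooth across the faces.

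Two questions are left open. We do not treat abelian groups, and we do not know whether every simply connected chamber with nonempty boundary is $2$-positive.

\smallskip

Section 1 collects the local structure of polar actions and two lemmas on weights. In Section 2 we give the chamber its corners. In Section 3 we lift the result to $M$ and prove Theorem \ref{B}. Section 4 contains the proofs of Theorems \ref{C} and \ref{A}, followed by examples.

\section{Preliminaries}

Throughout, $\G$ is compact and connected, and $M$ is a closed connected Coxeter polar $\G$ manifold with section $\Sigma$, polar group $\Pi$, chamber $C$ and principal isotropy group $\H$. In view of \cite{Be,GZ1} we assume $n=\dim C\ge2$. The letter $c$ stands for positive constants, and $a\simeq b$ means that $a/b$ and $b/a$ are bounded. Products of one-forms are symmetric products.

\head{Mirrors and Slices}

We use the following facts from \cite[Section 2]{GZ2}. The chamber $C$ is a compact manifold with corners that meets each orbit of $\Pi$, and of $\G$, exactly once. The regular part of $M$ is $\operatorname{int}C\times\G/\H$, and all other orbits are singular. The non-regular points of $\Sigma$ form a locally finite union of totally geodesic hypersurfaces, the \emph{mirrors}. An isotropy group along $\partial C$ is generated by those of the adjacent faces. Polar actions on simply connected manifolds are Coxeter polar, see also \cite{AT}. By \cite{PT}, smooth $\Pi$ invariant functions on $\Sigma$ are the same as smooth $\G$ invariant functions on $M$. Their Hessians on $M$ have no mixed terms between $T\Sigma$ and the orbits.

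Let $d$ be the distance to $\partial C$, with $d=1$ if $\partial C$ is empty, and let $r_\Lambda$ be the distance to the mirror $\Lambda$. Fix $r_0$ so small that on $\{r_\Lambda<r_0\}$ each $r_\Lambda$ is locally the absolute value of a smooth function. Fix also a cutoff function $\chi\ge0$ that equals $1$ on $[0,r_0/2]$ and is supported in $[0,r_0)$. Note that $\chi(r_\Lambda)r_\Lambda$ is smooth on $C$, though not on $\Sigma$.

For $Y\in\fg$ let $Y^*$ be the action field, and let $\fk_\Lambda$ consist of those $Y$ for which $Y^*$ vanishes on $\Lambda$. Let $V$ be the slice representation at $p\in C$, with section $\fa=T_p\Sigma$. For a mirror $\Lambda$ through $p$ with unit normal $\nu_\Lambda\in\fa$, put $V_\Lambda=\fk_\Lambda\nu_\Lambda$. By \cite{Da}, $V$ is orbit equivalent to an s-representation, so the restricted root decomposition gives an orthogonal sum
\begin{equation}\label{roots}
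V=\fa\oplus\bigoplus\nolimits_\Lambda V_\Lambda,\qquad Y\xi=\langle\xi,\nu_\Lambda\rangle\, Y\nu_\Lambda\quad (Y\in\fk_\Lambda,\ \xi\in\fa).
\end{equation}
The orbits of $\fk_\Lambda$ in $\R\nu_\Lambda\oplus V_\Lambda$ are the spheres about the origin. In particular:

\begin{itemize}
\item At $x\in C$ we have $|Y^*(x)|\ge c\,d(x)\operatorname{dist}(Y,\fh)$.
\item Near $p$, the volume of the principal orbits is $\prod r_\Lambda^{\dim V_\Lambda}$ times a smooth positive function.
\end{itemize}

The slice theorem gives coordinates in $T_p(\G p)\oplus V$ near $p$ in which invariant functions depend only on the $V$ component.

\begin{lem}[Hessians]\label{hess}
Let $F$ be a smooth invariant function and $\xi\in\fa$ a regular point near $p$. Up to an error $O(|dF|)$, the Hessian of $F$ at $\xi$ is the orthogonal sum of $0$ on $T_p(\G p)$, the Hessian of $F|_\fa$ on $\fa$, and $\partial_{\nu_\Lambda}F(\xi)/\langle\xi,\nu_\Lambda\rangle$ times the metric on each $V_\Lambda$. This factor is the mean value of $\partial^2_{\nu_\Lambda}F$ on the perpendicular from $\xi$ to $\Lambda$.
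\end{lem}

\begin{proof}
The Riemannian and the coordinate Hessian differ by $O(|dF|)$. By \eqref{roots}, the linear orbit through $\xi$ has principal normal $-\nu_\Lambda/\langle\xi,\nu_\Lambda\rangle$ on $V_\Lambda$. Finally, $\partial_{\nu_\Lambda}F$ vanishes on $\Lambda$.
\end{proof}

\head{Weighted Ricci Curvature}

Put $\Delta_f=\Delta-\langle df,d\,\cdot\rangle$. The tensor $\Ric_q$ increases with $q$. On a compact set, $\Ric_q>0$ implies $\Ric_{q'}>0$ for some $q'<q$. If $h=e^{-f/q}$, then $\Ric_q=\Ric-q\nabla^2h/h$.

\begin{lem}[Conformal Change]\label{conf}
Given $0<q'<q$ and the dimension $n$, there is $\gamma\in(0,1)$ such that for every positive function $v$
\[\Ric_q\big(v^{2\gamma}g,\ f+(n-2)\gamma\log v\big)\ \ge\ \Ric_{q'}(g,f)-\gamma\,\frac{\Delta_fv}{v}\,g .\]
\end{lem}

\begin{proof}
With $u=\gamma\log v$, the standard formulas show that the left side equals
\[\Ric_q(g,f)-(\Delta_fu)\,g-\big(1+\tfrac{n-2}{q}\big)\big(2\,du\,df+(n-2)\,du^2\big).\]
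The last term is at least $-(\frac1{q'}-\frac1q)df^2-\kappa|du|^2g$, where $\kappa=\kappa(n,q,q')$. Since $-\Delta_fu=-\gamma\Delta_fv/v+|du|^2/\gamma$, any $\gamma\le1/\kappa$ will do.
\end{proof}

\begin{lem}[Rounding]\label{round}
Let $W$ be a compact manifold with corners, with weakly convex embedded faces and a pair $(g,f)$ with $\Ric_q>0$. Then the rounding of $W$ is $q$-positive.
\end{lem}

\begin{proof}
Choose $u$ with positive outward derivative on every face, and replace $g$ by $e^{2\sigma u}g$ with $\sigma>0$ small. This makes the faces strictly convex. If $s_i$ is the distance to the face $F_i$ and $\lambda$ is large, then $\ell_i=1-e^{-\lambda s_i}$ is strictly concave near $F_i$. Extend $\ell_i$ so that it is positive off $F_i$. Near $\partial W$ the function $-\sum\log\ell_i$ is strictly convex and has no critical points. A large sublevel set is the desired rounding.
\end{proof}

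\section{Corners, Weights and Hardy's Inequality}

In this section the group $\G$ does not appear. We only need a reflection group $\Pi$ of a Riemannian manifold $(\Sigma^n,g_1)$ with a compact chamber $C$ that meets each $\Pi$ orbit once. A $q$-positive structure on $\bar C$ knows nothing about the faces of $C$. We will turn it into one with totally geodesic faces that meet at the correct angles. The price is a weight with a crease along the mirrors.

\begin{prop}[Corners]\label{corners}
Suppose $\bar C$ is $q$-positive for some $q>1$. Then there are a smooth $\Pi$ invariant metric $g$ on $\Sigma$, conformal to $g_1$ near the mirrors, a smooth invariant function $f^s$, and constants $\alpha,\delta>0$, such that
\[ f=f^s+\alpha\log\Big(1+\sum\nolimits_\Lambda\frac{\chi(r_\Lambda)}{r_\Lambda+\delta}\Big)\]
satisfies $\Ric_q(g,f)>0$ on the closed chamber $C$.
\end{prop}

We first record a regularity fact, which will be used twice.

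\begin{lem}\label{reg}
Let $f$ and $b$ be $\Pi$ invariant, with $f$ smooth on $C$ and $b$ Lipschitz. Then an invariant weak solution of $\Delta_fv=b$, or of $\Delta_fv=bv$, is of class $C^2$ on $\Sigma$.
\end{lem}

\begin{proof}
Since $df$ is bounded, $v\in W^{2,p}_{\rm loc}$ for all $p$, and so $dv$ is H\"older continuous. The function $\langle df,dv\rangle$ is then H\"older continuous on $C$, and by invariance on $\Sigma$. Now apply Schauder theory to $\Delta v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corners}]
We may assume $\partial C\ne\emptyset$. Choose $1<\alpha<q'<q$ and a pair $(g_0,\bar f)$ on $\bar C$ with $\Ric_{q'}>0$ and strictly convex boundary.

\smallskip
\emph{Step 1: Obtuse corners.} Put $\mathcal L\ell=\nabla^2\ell-\frac2{q'}\,d\bar f\,d\ell$. For a positive function $\ell$ one computes
\begin{equation}\label{addweight}
\Ric_{q'}(g_0,\bar f-\alpha\log\ell)=\Ric_{q'}(g_0,\bar f)-\frac{\alpha}{\ell}\,\mathcal L\ell+\alpha\Big(1-\frac{\alpha}{q'}\Big)\frac{d\ell^2}{\ell^2}.
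\end{equation}
Let $s$ be the distance to $N=\partial\bar C$. By strict convexity, $t=1-e^{-\lambda s}$ satisfies $\mathcal Lt<0$ on a collar $N\times[0,t_0]$ if $\lambda$ is large.

The flow of a vector field that points into $C$ along every face gives coordinates $(x,t)\in N\times\R$ near $\partial C$ in which the faces are graphs. In these coordinates $C$ is given by $t\ge\max_i\phi_i(x)$, where the $\phi_i$ are smooth positive functions on $N$, and the face $F_i$ is the set where $t=\phi_i$. Rescaling $t$, we identify $C$, as a manifold with corners, with the subset of $\bar C$ on which all $\ell_i=t-\e\phi_i$ are nonnegative. For small $\e$ we still have $\mathcal L\ell_i<0$ on the collar.

Let $\rho_0=(\sum1/\ell_i)^{-1}$. This is a concave increasing function of the $\ell_i$, so $\mathcal L\rho_0\le0$. Let $\psi$ be concave and nondecreasing, with $\psi(t)=t$ near $0$ and $\psi$ constant outside a small interval. Then $\psi(\rho_0)$ extends as a constant to the rest of $C$, and $\mathcal L\psi(\rho_0)\le0$. By \eqref{addweight}, $f_0=\bar f-\alpha\log\psi(\rho_0)$ satisfies
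\[\Ric_{q'}(g_0,f_0)\ge c_0\,g_0\quad\text{on }\operatorname{int}C,\qquad c_0>0 .\]

\smallskip
\emph{Step 2: Changing the angles.} Let $L$ be large, $\delta=e^{-2L}$ and $D=d+\delta$. Put
\[\rho_1=\Big(1+\sum\nolimits_\Lambda\frac{\chi(r_\Lambda)}{r_\Lambda+\delta}\Big)^{-1}.\]
Near $\partial C$, both $\rho=\rho_0$ and $\rho=\rho_1$ are locally of the form $(\sum1/\ell_a)^{-1}$, with $\ell_a>0$ bounded in $C^2$ independently of $L$. The function $(\sum1/x_a)^{-1}$ is concave and homogeneous of degree one, with bounded first derivatives and second derivatives $O(1/\min x_a)$. Hence $|d\rho|=O(1)$, $|\nabla^2\rho|=O(1/\rho)$ and $\nabla^2\rho\le O(1)$. Since $\alpha<q'$, we obtain
\begin{equation}\label{logrho}
\nabla^2F-\tfrac1{q'}dF^2\ge-O(1/\rho)\qquad\text{for }F=-\alpha\log\rho .
\end{equation}
Moreover $\rho_0\simeq d$ and $\rho_1\simeq D$.

Let $\theta_L(r)$ be a \emph{logarithmic cutoff}: it equals $1$ for $r\le e^{-2L}$ and $0$ for $r\ge e^{-L}$, and $|r\theta_L'|+|r^2\theta_L''|=O(1/L)$. With $\theta=\theta_L(\rho_0)$ define
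\[ g=(1-\theta)g_0+\theta g_1,\qquad f=(1-\theta)f_0-\theta\alpha\log\rho_1 .\]
Then $g$ extends to a smooth invariant metric on $\Sigma$, and $f$ has the required form. Uniformly in $L$ we have $g\simeq g_1$ and $e^{-f}\simeq D^\alpha$.

Consider the region $\rho_0\le e^{-L}$ as $L\to\infty$. There $D\to0$, $d\theta=o(D^{-1})$ and $\nabla^2\theta=o(D^{-2})$. So the connections of $g$ and $g_1$ differ by $o(D^{-1})$, and $\Ric_g=o(D^{-2})$. Where $\theta<1$ we have $\rho_0\simeq D$, and the function $f_0+\alpha\log\rho_1$ is bounded, with differential $O(D^{-1})$. Up to $o(D^{-2})$ we may therefore treat $\theta$ as a constant and ignore $\bar f$. As $\nabla^2F-\frac1{q'}dF^2$ is concave in $F$, \eqref{logrho} gives $\Ric_{q'}(g,f)\ge-o(D^{-2})$ in this region. Elsewhere $(g,f)=(g_0,f_0)$. Altogether, on $C$,
\[\Ric_{q'}(g,f)\ge\mathcal V g,\qquad \mathcal V=c_0-\e_L\,\rho_1^{-2},\qquad \e_L\to0 .\]

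\smallskip
\emph{Step 3: Absorbing the error.} Since $\alpha>1$, integration by parts gives, for $\zeta(T)=0$,
\[(\alpha-1)\int_0^T\zeta^2(t+\delta)^{\alpha-2}\,dt\le-2\int_0^T\zeta\zeta'\,(t+\delta)^{\alpha-1}\,dt .\]
We apply this, with a cutoff and the Cauchy--Schwarz inequality, along the flow lines of Step 1. The result is Hardy's inequality
\[ c\int_C\zeta^2D^{\alpha-2}\le\int_C\big(|d\zeta|^2+\zeta^2\big)D^\alpha\qquad(\zeta\in H^1(C)),\]
with $c$ independent of $L$. Let $\gamma$ be as in Lemma \ref{conf}. For large $L$ it follows that $\int_C(\gamma|d\zeta|^2+\mathcal V\zeta^2)e^{-f}>0$ for all $\zeta\ne0$.

So the first Neumann eigenfunction $v>0$ of $-\gamma\Delta_f+\mathcal V$ has positive eigenvalue. Its invariant extension to $\Sigma$ is $C^2$ by Lemma \ref{reg}. Approximating, we find a smooth invariant $v>0$ with $-\gamma\Delta_fv+\mathcal Vv>0$ on $C$. By Lemma \ref{conf}, the pair $(v^{2\gamma}g,\ f+(n-2)\gamma\log v)$ has $\Ric_q>0$ on $C$.
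\end{proof}

\section{Lifting to Polar manifolds}

We now return to $M$. Write $\fg=\fg_0\oplus\fz$ with $\fg_0$ semisimple and $\fz$ the center, and let $\G_0$ be the subgroup with Lie algebra $\fg_0$.

\begin{thm}[Lifting]\label{lift}
Suppose the $\G_0$ orbits in the regular part have dimension $q\ge2$ and $\bar C$ is $q$-positive. If $M$ or $\G/\H$ has finite fundamental group, then $M$ has an invariant polar metric with the given sections and $\Ric>0$.
\end{thm}

We will shrink the $\G_0$ orbits by a factor proportional to $e^{-f/q}$. The central directions are shrunk separately. The reader who is interested in semisimple groups can ignore everything that carries an index $j$.

\head{The Metric}

Start with any polar metric on $M$ and let $g_1$ be its restriction to $\Sigma$. The pair $(g,f)$ of Proposition \ref{corners} has $g$ conformal to $g_1$ near the mirrors. Hence $g$ extends to a polar metric on $M$, again called $g$: we change the original metric conformally near the singular set, and on the regular part we replace its horizontal component.

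The projections to $\fz$ of $\fh$ and the $\fk_\Lambda$ span $\fz$. Otherwise there would be a nontrivial character $\kappa$ of $\G$ that kills these Lie algebras. After passing to a power, $\kappa$ kills all isotropy groups along $C$. Then $ax\mapsto\kappa(a)$, for $a\in\G$ and $x\in C$, is a map $M\to\Sph^1$ that is essential on every orbit. This makes both $\pi_1(M)$ and $\pi_1(\G/\H)$ infinite.

So we can choose mirrors $\Lambda_j$ and $Y_j\in\fk_{\Lambda_j}$, $1\le j\le N$, whose central components $v_j$ form a basis of $\fz$ modulo the projection of $\fh$. Put $\fg_j=\R v_j$. The ideal $\fg_0\oplus\dots\oplus\fg_N$ spans $\fg$ together with $\fh$, so the corresponding subgroup has the same orbits as $\G$. From now on $\fg$ denotes this ideal, and $\fh$ and $\fk_\Lambda$ denote their intersections with it. Then $\fh\subset\fg_0$, and the facts of Section 1 remain valid. Fix $\operatorname{Ad}$ invariant inner products $Q_a$ on $\fg_a$, $0\le a\le N$, with $|v_j|=1$.

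Define
\[\omega=-\sum\nolimits_\Lambda\chi(r_\Lambda)\,r_\Lambda,\qquad \Phi_j=\sum\nolimits_{\Lambda\in\Pi\Lambda_j}\chi(r_\Lambda)\,r_\Lambda ,\]
and let $d_j$ be the distance to the union of the mirrors in $\Pi\Lambda_j$. The outward derivative of $\Phi_j$ is negative on the faces that lie in these mirrors, and by symmetry it is zero on the other faces. Hence $\int_C\Delta_f(\omega+\lambda\Phi_j)\,e^{-f}<0$ for large $\lambda$. We can therefore solve the Neumann problem $\Delta_f\psi_j^s=-c-\Delta_f(\omega+\lambda\Phi_j)$ with some $c>0$. By Lemma \ref{reg} and approximation, there is a smooth invariant $\psi_j^s$ such that
\[\psi_j=\psi_j^s+\omega+\lambda\Phi_j\quad\text{satisfies}\quad\Delta_f\psi_j<0\ \text{ on }C .\]
Fix $\sigma>0$ so small that on $C$
\begin{equation}\label{limit}
\Ric_q>0\quad\text{and}\quad\Delta_f\psi_j<0\qquad\text{also for the pair }(e^{2\sigma\omega}g,\,f).
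\end{equation}

Next we smooth the creases. Let $\mu\ge0$ be a smooth even function with $\mu(t)=|t|$ for $|t|\ge1$. We obtain $f_\e$ and $\Phi_{j,\e}$ from $f$ and $\Phi_j$ by replacing $r_\Lambda$ with $\e\mu(r_\Lambda/\e)$. For $\omega$ we use a smoothing with a long tail,
\[\omega_\e=-\sum\nolimits_\Lambda\chi(r_\Lambda)\sqrt{r_\Lambda^2+\e^2},\]
and we put $\psi_{j,\e}=\psi_j^s+\omega_\e+\lambda\Phi_{j,\e}$. These are smooth invariant functions on $M$. With a small constant $\eta>0$, which is chosen at the end of the proof and does not depend on $\e$, define
\[ g_\e=e^{2\sigma\omega_\e}g,\qquad l_0=\e\,e^{-f_\e/q},\qquad l_j=\e\,e^{\eta\psi_{j,\e}} .\]
Give $M\times\G_0\times\R^N$ the multiply warped metric $g_\e+\sum l_a^2Q_a$, and divide by the diagonal action of $\G_0\times\R^N$. The quotient is $M$. Its metric $\tilde g_\e$ is $\G$ invariant and differs from $g_\e$ only along the orbits, so it is polar with the same sections. We claim that it has $\Ric>0$ for small $\e$.

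\head{Curvature Estimates}

If the claim fails, there are a sequence $\e\to0$, regular points $x\in C$ and unit vectors $v$ at $x$ with
\begin{equation}\label{bad}
\limsup\Ric_{\tilde g_\e}(v,v)\le0 .
\end{equation}
We suppress the index of the sequence and pass to subsequences freely. Thus $x\to p$, and for each mirror either $r_\Lambda(x)=O(\e)$ or $r_\Lambda(x)/\e\to\infty$. We call the mirrors of the first kind \emph{near}. They pass through $p$.

On $\Sigma$ we have $\nabla^2\omega_\e=-\Theta+O(1)$, where
\[\Theta=\sum\nolimits_\Lambda\frac{\chi(r_\Lambda)\,\e^2}{(r_\Lambda^2+\e^2)^{3/2}}\,dr_\Lambda^2\ \ge0,\qquad\tr\Theta\ge\frac{c\,\e^2}{(d+\e)^3}-o(1).\]
If no mirror is near, the bounded term is $\nabla^2\omega+o(1)$ at $x$.

\begin{lem}[Smoothing]\label{smooth}
Let $F_\e$ be one of $f_\e,\Phi_{j,\e},\omega_\e$. The following hold on $M$.
\begin{enumerate}
\item[(a)] $|dF_\e|=O(1)$ and $|\nabla^2F_\e|=O(1/\e)$. Moreover $\nabla^2\omega_\e\le O(1)$ and $|\nabla^2\Phi_{j,\e}|=O(1/(d_j+\e))$.
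\item[(b)] Let $w\in T_xM$ be bounded. If $\nabla_wY^*\to0$ for all near $\Lambda$ and all $Y\in\fk_\Lambda$, then $\nabla^2F_\e(w,\cdot)=o(1/\e)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds in (a) are clear on $\Sigma$. On $V_\Lambda$ we use Lemma \ref{hess}. Its mean value formula gives the bounds for $\nabla^2F_\e$ and $\nabla^2\omega_\e$. It also gives the one for $\Phi_{j,\e}$ when $r_\Lambda\le c(d_j+\e)$, and otherwise that bound follows from the gradient estimate.

In (b), the limit of $w$ is fixed by $\fk_\Lambda$, and hence orthogonal to $\R\nu_\Lambda\oplus V_\Lambda$, for every near $\Lambda$. On $\Sigma$, the form $\e\nabla^2F_\e$ is, up to $o(1)$, a bounded combination of the $dr_\Lambda^2$ with $\Lambda$ near. If $\Lambda$ is not near, the eigenvalue on $V_\Lambda$ is $O(1/r_\Lambda)=o(1/\e)$.
\end{proof}

By (a), the metrics $g_\e$ are bounded in $C^1$ and their sectional curvatures are bounded below. From here on all operations on $M$ refer to $g_\e$. This changes the Hessians above by $O(1)$.

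For $Y=\sum Y_a\in\fg$ write $lY=\sum l_aY_a$. We use this scaling to identify the tangent space of the product at $(x,e)$ isometrically with $T_xM\oplus\fg$. Define $k\colon\fg\to T_xM$ by $k(lY)=Y^*(x)$. The vertical vectors are the $(kz,z)$, and the horizontal lift of $v$ has the form
\[ (w,y),\qquad y=-k^*w,\qquad w=X+U,\]
with $X\in T\Sigma$ and $U$ tangent to the orbit. Let $(e_i,z_i)$ be an orthonormal basis of the horizontal space that begins with a basis of $T\Sigma$. Then
\[ \sum e_i\otimes e_i=P:=(1+kk^*)^{-1},\qquad\sum z_i\otimes z_i=B:=k^*Pk .\]
The kernel of $k$ is $\fh$, and its nonzero singular values are at least $c\,d/\e$. So the trace $\vartheta$ of $P$ on the tangent space of the orbit is $O(\e^2/(d+\e)^2)$.

Put $S_a=\nabla^2l_a/l_a$ and $\beta_a=\tr(B|_{\fg_a})$. O'Neill's formula and the curvature formulas for warped products give
\begin{equation}\label{ricci}
\begin{split}
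\Ric(v,v)={}&\cR+\cB+3\cA-\cD\\
&-\sum\nolimits_a\Big(\beta_aS_a(w,w)+\tr(PS_a)\,|y_a|^2+2S_a(w,Pky_a)\Big),
\end{split}
\end{equation}
where $\cA=\sum_i|A_{(w,y)}(e_i,z_i)|^2$ is O'Neill's term and
\begin{gather*}
\cR=\sum\nolimits_iR(w,e_i,e_i,w),\qquad\cB=\frac1{4l_0^2}\sum\nolimits_i\big|[y_0,z_i]\big|^2,\\
\cD=\sum\nolimits_{a,b}\langle d\log l_a,d\log l_b\rangle\big(\beta_b|y_a|^2-\langle By_a,y_b\rangle\big)=O(1).
\end{gather*}
Since $\Sigma$ is totally geodesic, the terms $R(X,e_i,e_i,U)$ with $e_i\in T\Sigma$ vanish. The formula for the curvature under a conformal change, together with $\nabla^2\omega_\e\le O(1)$ and $n\ge2$, then gives
\begin{equation}\label{R}
\begin{split}
\cR&\ge\Ric_\Sigma(X,X)+\big(c\tr\Theta-O(1)\big)|U|^2-O(\vartheta),\\
\Ric_\Sigma&\ge c\tr\Theta-O(1).
\end{split}
\end{equation}

To estimate $\cA$, take the vertical action field $\hat Y=(Y^*,lY)$ of some $Y\in\fg$. If $\mathcal H$ denotes horizontal projection, then
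\begin{equation}\label{Aterm}
\cA\ge\frac{|\mathcal H\nabla_{(w,y)}\hat Y|^2}{|\hat Y|^2},\qquad\nabla_{(w,y)}\hat Y=\big(\nabla_wY^*,\pm\tfrac12[y_0,Y]\big)+O(\e|Y|).
\end{equation}

All terms in \eqref{ricci} are bounded below by $-O(1/\e)$. Therefore \eqref{bad} forces
\begin{equation}\label{small}
\cA+\cB=O(1/\e).
\end{equation}
We claim that $y_0\to0$. Let $\fn$ be the kernel of $\lim B$, and let $\bar y=\lim y$. By \eqref{small}, $[\bar y,\fn^\perp]=0$. Elements of $\fn$ are limits of vectors $z$ with $kz\to0$. For bounded $Y,Z\in\fg$ we have $|[Y,Z]^*|=O(|Y^*|+|Z^*|)$. So $kz\to0$ and $kz'\to0$ imply $k[z,z']\to0$, and hence $\langle y,[z,z']\rangle=-\langle w,k[z,z']\rangle\to0$. Thus $\bar y$ is orthogonal to $[\fn,\fn]$. As $\operatorname{ad}\bar y$ is skew, it vanishes. Since $\fg_0$ is semisimple, the claim follows.

\head{Close to the Mirrors}

Suppose first that some mirror is near, so that $\tr\Theta\ge c/\e$. Let $\Lambda$ be a near mirror and $Y\in\fk_\Lambda$. Then $Y^*(x)$ and $\hat Y$ are $O(\e)$. By \eqref{Aterm}, \eqref{small} and $y_0\to0$, the vector $\xi=\nabla_wY^*$ satisfies
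\[\langle P\xi,\xi\rangle=|\mathcal H(\xi,0)|^2\to0 .\]
For fixed $Z\in\fg$, the Killing equation gives
\[\langle\xi,Z^*\rangle=-\langle\nabla_{Y^*}Z^*,w\rangle-\langle[Z^*,Y^*],w\rangle=O(\e).\]
Here we used that $\langle T^*,w\rangle=-\langle lT,y\rangle=O(\e)$ for every $T\in\fg$. Thus $k^*\xi$ is bounded, and $|\xi|^4\le\langle P\xi,\xi\rangle\langle P^{-1}\xi,\xi\rangle\to0$. Lemma \ref{smooth}(b) now shows that $S_a(w,\cdot)=o(1/\e)$ for all $a$. Also $\tr(PS_0)|y_0|^2=o(1/\e)$.

It remains to consider $\tr(PS_j)|y_j|^2$. Suppose a mirror $\Lambda\in\Pi\Lambda_j$ is near. Let $Y\in\fk_\Lambda$ be the corresponding conjugate of $Y_j$; its central component is $v_j$. With $r=r_\Lambda(x)$ and $\nu$ the unit vector at $x$ pointing away from $\Lambda$, we have
\begin{equation}\label{jacobi}
Y^*(x)=r\,\nabla_\nu Y^*+O(r^2).
\end{equation}
Therefore $\langle y,lY\rangle=-\langle w,Y^*\rangle=r\langle\nabla_wY^*,\nu\rangle+O(r^2)=o(\e)$. Since $y_0\to0$, this says that $y_j\to0$, and the term is $o(1/\e)$. If no mirror in $\Pi\Lambda_j$ is near, then $\nabla^2\Phi_{j,\e}=o(1/\e)$. The summand $\omega_\e$ of $\psi_{j,\e}$ then gives $-\tr(PS_j)\ge c/\e$.

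Together with \eqref{R} we obtain
\[\Ric(v,v)\ge\frac c\e\Big(|w|^2+\sum\nolimits_j|y_j|^2\Big)-o(1/\e)\longrightarrow\infty ,\]
which contradicts \eqref{bad}.

\head{Away from the Mirrors}

Now suppose that $d/\e\to\infty$. Then $f_\e=f$ and $\Phi_{j,\e}=\Phi_j$ near $x$. Moreover $\vartheta$, $U$ and the orbit vectors $Pky_a$ tend to $0$, and $B$ tends to the orthogonal projection onto $\fh^\perp$. In particular $\beta_0\to q$ and $\beta_j\to1$. No nonzero element of $\fg_0\cap\fh^\perp$ commutes with $\fh^\perp$, by the argument used above with $\fn=\fh$. Hence
\[\cB\ge c\,|y_0|^2/\e^2,\qquad\text{and so}\qquad\tr(PS_0)|y_0|^2\le o(1)\,\cB .\]

Let $\II$ be the second fundamental form of the orbit in $(M,g_\e)$. Any vector $U'$ tangent to the orbit is $Y^*(x)$ for some $Y\perp\fh$, and then $\e|Y|=o(|U'|)$. The space $T\Sigma\oplus0$ is horizontal, and the component of $\nabla_wY^*$ in $T\Sigma$ is $\II(U,U')$. So \eqref{Aterm} gives
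\begin{equation}\label{II}
|\II(U,U')|\le|U'|\,\big(\sqrt{2\cA}+1\big).
\end{equation}
Since $S_a(U,U')=-\langle\II(U,U'),\nabla\log l_a\rangle$, the terms $S_a(U,U)$ and $S_a(w,Pky_a)=S_a(U,Pky_a)$ in \eqref{ricci} are $o(1)(\cA+1)$.

Next consider the part of $\tr(PS_j)$ along the orbit. By Lemma \ref{smooth}(a) and Young's inequality it is at most
\[ O(\vartheta/d_j)=O\Big(\frac{\e^2}{d^2d_j}\Big)\le\frac\eta2\tr\Theta+O\Big(\frac{\e^2}{d_j^3}\Big)+o(1).\]
The first summand is absorbed by the contribution $-\eta\tr\Theta$ to the trace of $S_j$ on $T\Sigma$. The second tends to $0$ unless $d_j\to0$. In that case let $\Lambda\in\Pi\Lambda_j$ be at distance $r=d_j$ from $x$, and choose $Y$ and $\nu$ as in \eqref{jacobi}. The error term in \eqref{jacobi} is $O(r^2)$ uniformly in $\e$, because the $g_\e$ are bounded in $C^1$. Hence
\[\langle\II(U,Y^*),\nu\rangle=-\langle U,\nabla_\nu Y^*\rangle=\langle y,lY\rangle/r+O(r).\]
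Since $|Y^*|=O(r)$, \eqref{II} yields $\e|y_j|=O\big(\e|y_0|+r^2\sqrt{\cA+1}\big)$. Therefore
\[\frac{\e^2|y_j|^2}{r^3}=O\Big(\frac{|y_0|^2}{\e}+r(\cA+1)\Big)=o(1)(\cB+\cA+1).\]

All these errors are absorbed by $\cB+3\cA$, up to $o(1)$. We express the remaining terms through the pair in \eqref{limit}. In the following, $\kappa$ is a constant independent of $\eta$. Since $\Theta\ge0$, we have
\begin{gather*}
\cR-\beta_0S_0(X,X)\ge\Ric_q(X,X)-o(1),\\
-\sum\nolimits_j\beta_jS_j(X,X)\ge-\kappa\eta|X|^2-o(1).
\end{gather*}
The trace of $S_j$ on $T\Sigma$ is at most $\eta(\Delta\psi_j-\tr\Theta)+\kappa\eta^2+o(1)$. Finally $y_0\to0$ and $q\,d\log l_0=-df$, so
\[\cD\le\sum\nolimits_j\big(-\eta\langle df,d\psi_j\rangle+\kappa\eta^2\big)|y_j|^2+o(1).\]
Altogether,
\[\Ric(v,v)\ge\Ric_q(X,X)-\kappa\eta|X|^2+\eta\sum\nolimits_j\big(-\Delta_f\psi_j-2\kappa\eta\big)|y_j|^2-o(1).\]
Choose $\eta$ small compared with the lower bounds in \eqref{limit}. Since $|X|^2+\sum|y_j|^2\to1$, this contradicts \eqref{bad}, and Theorem \ref{lift} is proved. \qed

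\begin{proof}[Proof of Theorem \ref{B}]
If $\pi_1(\G/\H)$ is finite, then $\G_0$ is transitive on the orbits. So one direction follows from Theorem \ref{lift}.

Conversely, let $M$ have a polar metric with $\Ric\ge c>0$. Let $g$ be the induced metric on $C$ and $e^{-f}$ the volume of the orbits. For $X\in T\Sigma$, with shape operator $T_X$ of the orbit, we have $(\tr T_X)^2=df(X)^2$ and
\[\Ric_M(X,X)=\Ric_g(X,X)+\nabla^2f(X,X)-|T_X|^2\le\Ric_q(g,f)(X,X).\]
Thus $\Ric_q(g,f)\ge c$ on $\operatorname{int}C$, as observed in \cite{Lo}.

Let $u$ be smooth on $C$ with positive outward derivative on all faces. Near $\partial C$ we have $f=-\sum\dim V_\Lambda\log r_\Lambda$ up to a smooth function. At a boundary point, each $dr_\Lambda$ is a nonnegative combination of the inward conormals of the faces. Hence $\langle du,df\rangle\to\infty$ at $\partial C$. For $g'=e^{2\sigma u}g$ and $f'=f-q\sigma u$ the terms containing $du\,df$ cancel, and
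\[\Ric_q(g',f')=\Ric_q(g,f)+\sigma\langle du,df\rangle\,g+O(\sigma).\]
For small $\sigma>0$ this is positive, and it tends to infinity at $\partial C$. Since $\Ric_{g'}$ is bounded, $f'$ is strictly convex near $\partial C$, and it increases along $\nabla u$ there. A large sublevel set of $f'$ is a copy of $\bar C$ with strictly convex boundary.
\end{proof}

\section{Surgery, Applications and Examples}

By Theorem \ref{lift}, what is left is to find $2$-positive manifolds. Our source is a surgery that leaves the manifold unchanged outside a very thin tube.

\head{Removing Handles}

\begin{proof}[Proof of Theorem \ref{C}]
It suffices to treat one handle. Then $W$ arises from $W'$ by removing a tubular neighborhood of the cocore and rounding corners. The cocore is a properly embedded disc of dimension $k$ and codimension $m+1\ge3$.

Let $\Sigma$ be the double of $W'$, or $W'$ itself if it is closed. Proposition \ref{corners} gives a metric $g$ on $\Sigma$ that is invariant under the reflection, and a smooth function $f$ on $W'$ with $\Ric_{q'}(g,f)>0$ for some $q'<q$. Extend $f$ smoothly to $\Sigma$. After an isotopy, the cocore doubles to a smooth closed submanifold $Z$ with an invariant orthonormal normal frame. The exponential map identifies a neighborhood of $Z$ with $Z\times D^{m+1}$. Let $r$ be the distance to $Z$. Then $g=\hat g+O(r)$, where $\hat g=g_Z+dr^2+r^2ds_m^2$.

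\smallskip
\emph{Step 1: Concentrating curvature.} Since $m\ge2$,
\[-\Delta_fr^{-1/2}=\tfrac12\big(m-\tfrac32\big)r^{-5/2}+O(r^{-3/2})\]
is positive for $r\le r_1$, say. Let $\zeta(r)\ge0$ equal $1$ for $r\le r_1$ and vanish outside the tube. With the logarithmic cutoff $\theta=\theta_L(r)$ and a small $\eta>0$, put
\[ g'=(1-\theta)g+\theta\hat g,\qquad f'=(1-\theta)f,\qquad v=1-\theta+\eta\,\zeta\, r^{-1/2}.\]
We apply Lemma \ref{conf} to $(g',f')$ and $v$.

For $r\ge e^{-L}$ we have $(g',f')=(g,f)$ and $\Delta_fv\le O(\eta)$. So the new pair has $\Ric_q>0$ on this part of $W'$ if $\eta$ is small, independently of $L$. Fix such an $\eta$ and let $L\to\infty$. For $0<r\le e^{-L}$ we have, uniformly,
\[ r^2\Ric_{q'}(g',f')\ge-o(1),\qquad -r^2\Delta_{f'}v/v=\tfrac12\big(m-\tfrac32\big)+o(1).\]
So for large $L$ the new pair has $\Ric_q\ge c\,r^{-2}g'$ there.

For $r\le e^{-2L}$ the new metric is a constant multiple of $r^{-\gamma}\hat g$. In terms of arc length $t$ from $Z$ it has the form
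\begin{equation}\label{warp}
dt^2+a(t)^2g_Z+b(t)^2ds_m^2,
\end{equation}
with $a$ a multiple of $t^{-\lambda}$ for some $\lambda>0$, and $b$ a multiple of $t$. The new weight, again called $f$, is a multiple of $\log t$ plus a constant. In this region $t^2\Ric_q\ge c$.

\smallskip
\emph{Step 2: Turning the boundary.} For a metric \eqref{warp} and a weight $f(t)$ put
\[ A=ta'/a,\qquad B=tb'/b,\qquad H=kA+mB-tf',\]
and let a dot denote the derivative with respect to $\tau=-\log t$. The tensor $t^2\Ric_q$ is block diagonal. On unit vectors tangent to the $t$ direction, to $\Sph^m$ and to $Z$ its values are, respectively,
\begin{gather*}
\dot H+H-kA^2-mB^2-(kA+mB-H)^2/q,\\
(m-1)\,t^2/b^2+\dot B+B(1-H),\\
\dot A+A(1-H)+O(t^2/a^2).
\end{gather*}
At present $A=-\lambda$, $B=1$ and $H=H_0$ are constant, and all three expressions are at least $c$. Starting at a very small $t$, we prescribe new functions $B(\tau)$ and $H(\tau)\ge H_0$, keep $A=-\lambda$, and recover $b$ and $f$ by integration. The third expression then stays positive.

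First keep $H=H_0$ and increase $B$ monotonically to $1+\delta$, with $\delta\in(0,1)$ small. Since $(\log(t/b))^{\cdot}=B-1\ge0$, the first two expressions stay above $c/2$. Keep $B=1+\delta$ until a large time $\tau_1$. This makes $t/b$ as large as we wish.

Then, for $s=\tau-\tau_1\in[0,1]$, set
\[ B=1+\delta-2\psi,\qquad H=H_0+\psi,\qquad\psi(s)=e^{\kappa(s-1)+1-1/s}.\]
The function $\psi$ is flat at $0$, and $\psi(1)=1$ and $\dot\psi\ge\kappa\psi$. The first expression is at least $c/2+\dot\psi-\kappa\psi>0$, if $\kappa$ is a Lipschitz constant for its dependence on $\psi$. This $\kappa$ does not depend on $\tau_1$. The second expression is $(m-1)t^2/b^2+O(1)$, which is positive when $\tau_1$ is large. At $s=1$ both $A$ and $B$ are negative. So we stop there, and the new boundary $Z\times\Sph^m$ is strictly convex.

\smallskip
All changes of the metric respect the reflection. Hence $W'$ minus the tube has $\Ric_q>0$, a totally geodesic face and a strictly convex face. Lemma \ref{round} completes the proof.
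\end{proof}

\begin{lem}[Disc Bundles]\label{bundle}
If $W$ is $q$-positive with $q>1$, then so is the rounded disc bundle of any vector bundle $E\to W$.
\end{lem}

\begin{proof}
By Proposition \ref{corners} we may assume that the metric is smooth on the double of $W$. Give the double of $E$ a symmetric connection metric with Euclidean fibers, and use the weight $f+|y|^2$, where $y$ is the fiber coordinate. The Hessian of $|y|^2$ is twice the vertical part of the metric. Along the zero section, the Ricci tensor is the sum of that of $W$ and $0$. So $\Ric_q>0$ on a thin disc bundle. Its two faces are weakly convex, and Lemma \ref{round} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The fundamental group must be finite by Myers' theorem. Conversely, $\G_0$ acts nontrivially, so its orbits in the regular part have dimension $q\ge2$. By Theorem \ref{lift} it suffices to show that $\bar C$ is $2$-positive.

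In case (a) take a small spherical cap. In case (b), $\bar C$ is a disc, a sphere or, by the Poincar\'e conjecture, $\Sph^3$ with finitely many balls removed. Theorem \ref{C} covers the last possibility.

In case (c), each component $X$ of the closure of $\Sph^n\setminus\bar C$ is bounded by a single component of $\partial\bar C$. By van Kampen's theorem, $\bar C$ and $X$ are simply connected. By excision, $H_i(X,\partial X)$ is a summand of $H_i(\Sph^n,\bar C)$, which vanishes for $i\le2$. So $(X,\partial X)$ is $2$-connected. An $r$-connected cobordism pair of dimension $n\ge r+4$ has a handle decomposition with no handles of index at most $r$ \cite[Theorem 3]{Wa2}. Hence $\Sph^n$ is obtained from $\bar C$ by attaching handles of index at least three, and Theorem \ref{C} applies.

In case (d), let $k$ be the integer part of $(n-2)/3$. If $k\le1$, then $\bar C$ is a disc. Otherwise $\bar C$ is a thickening of a simply connected complex $K$ of dimension at most $k$. A regular neighborhood $W_0$ of $K$ in $\Sph^{2k+2}$ is as in (c). Since $n-2k-2\ge k$, there is a vector bundle $E\to W_0$ of rank $n-2k-2$ that is stably equivalent to $T\bar C$. For $n\ge2k+1$ and $n\ge6$, the $n$-dimensional thickenings of $K$ are classified by their stable tangent bundles \cite[Section 5]{Wa1}. So $\bar C$ is the rounded disc bundle of $E$, and Lemma \ref{bundle} applies.
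\end{proof}

\head{Examples}

\begin{example}
(a) The connected sum of two polar manifolds at fixed points with equivalent slice representations is polar \cite{GZ2}. On the rounded chambers this is a boundary connected sum, which preserves discs. For instance, the isotropy action of $\SO(n+1)$ on $\SU(n+1)/\SO(n+1)$ has a simplex as chamber, and all its vertices are fixed points. For $n\ge2$, every iterated sum of copies of this action has an invariant metric with $\Ric>0$.

(b) Take any manifold from Theorem \ref{A} with finite fundamental group and a singular orbit. Remove from the interior of $C$ a tubular neighborhood of an arbitrary closed submanifold of codimension at least three, and mark the new face with the isotropy group of an old one. By the reconstruction theorem of \cite{GZ2} this defines a new polar manifold. It has the same fundamental group, and Theorems \ref{C} and \ref{lift} give it an invariant metric with $\Ric>0$.

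(c) Hyperbolic polar manifolds are of interest in connection with rational hyperbolicity, see \cite{GZ2,MMR}. If such a manifold is closed and simply connected, with non-abelian group and a convex hyperbolic polytope as chamber, then it has an invariant metric with $\Ric>0$ by Theorem \ref{A}(a).
\end{example}

\begin{rem*}
Some condition on the chamber is necessary. Every $\SO(3)$ invariant metric on $K3\times\Sph^2$ is a warped product. If one had $\Ric>0$, there would be a pair $(g,f)$ on $K3$ with $\Ric_2>0$. Taking the trace gives $-4\Delta v+\operatorname{scal}\cdot v>0$ for $v=e^{-f/4}$. This would yield a conformal metric of positive scalar curvature, contrary to $\hat A(K3)\ne0$.
\end{rem*}

In this example there are no singular orbits. We know of no obstruction once the chamber has a face, which suggests the following.

\begin{conjecture}
A closed simply connected polar manifold with a singular orbit has an invariant metric of positive Ricci curvature.
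\end{conjecture}

For non-abelian groups the conjecture is equivalent to the statement that every compact simply connected manifold $W$ with nonempty boundary is $2$-positive. One direction is Theorem \ref{lift}. For the other, apply Theorem \ref{B} to the action of $\SO(3)$ on $\partial(W\times D^3)$, for which every invariant metric is polar.

\begin{thebibliography}{MMR}

\bibitem[AT]{AT} M. Alexandrino and D. T\"oben, \emph{Singular Riemannian foliations on simply connected spaces}, Differential Geom. Appl. 24 (2006).

\bibitem[BM]{BM} Ya. Bazaikin and I. Matvienko, \emph{On four-dimensional $T^2$-manifolds of positive Ricci curvature}, Siberian Math. J. 48 (2007).

\bibitem[Be]{Be} V. Berestovskii, \emph{Homogeneous Riemannian manifolds of positive Ricci curvature}, Math. Notes 58 (1995).

\bibitem[CMT]{CMT} G. Carron, I. Mondello and D. Tewodrose, \emph{Kato meets Bakry-\'Emery}, arXiv:2305.07428.

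\bibitem[Ch]{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973).

\bibitem[CG]{CG} D. Corro and F. Galaz-Garc\'ia, \emph{Positive Ricci curvature on simply-connected manifolds with cohomogeneity-two torus actions}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem[Da]{Da} J. Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. 288 (1985).

\bibitem[FG]{FG} F. Fang and K. Grove, \emph{Reflection groups in non-negative curvature}, J. Differential Geom. 102 (2016).

\bibitem[FGT]{FGT} F. Fang, K. Grove and G. Thorbergsson, \emph{Tits geometry and positive curvature}, Acta Math. 218 (2017).

\bibitem[GPT]{GPT} P. Gilkey, J. Park and W. Tuschmann, \emph{Invariant metrics of positive Ricci curvature on principal bundles}, Math. Z. 227 (1998).

\bibitem[GZ1]{GZ1} K. Grove and W. Ziller, \emph{Cohomogeneity one manifolds with positive Ricci curvature}, Invent. Math. 149 (2002).

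\bibitem[GZ2]{GZ2} K. Grove and W. Ziller, \emph{Polar manifolds and actions}, J. Fixed Point Theory Appl. 11 (2012).

\bibitem[HNW]{HNW} E. Hupp, A. Naber and K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, arXiv:2308.03909.

\bibitem[LY]{LY} H. B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. 49 (1974).

\bibitem[Li]{Li} W.-Q. Li, \emph{Positive Bakry-\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.

\bibitem[Lo]{Lo} J. Lott, \emph{Some geometric properties of the Bakry-\'Emery-Ricci tensor}, Comment. Math. Helv. 78 (2003).

\bibitem[MMR]{MMR} R. Mendes, A. Minuzzo and M. Radeschi, \emph{On the rational hyperbolicity problem}, arXiv:2512.23101.

\bibitem[PT]{PT} R. Palais and C.-L. Terng, \emph{A general theory of canonical forms}, Trans. Amer. Math. Soc. 300 (1987).

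\bibitem[RT]{RT} P. Reiser and F. Tripaldi, \emph{Surgery and positive Bakry-\'Emery Ricci curvature}, arXiv:2410.18859.

\bibitem[SW]{SW} C. Searle and F. Wilhelm, \emph{How to lift positive Ricci curvature}, Geom. Topol. 19 (2015).

\bibitem[SY]{SY} J.-P. Sha and D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991).

\bibitem[St]{St} K.-T. Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal. 275 (2018).

\bibitem[Wa1]{Wa1} C. T. C. Wall, \emph{Classification problems in differential topology IV. Thickenings}, Topology 5 (1966).

\bibitem[Wa2]{Wa2} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971).

\bibitem[Wr]{Wr} D. Wraith, \emph{$G$-manifolds with positive Ricci curvature and many isolated singular orbits}, Ann. Global Anal. Geom. 45 (2014).

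\end{thebibliography}

\end{document}
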